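\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\di}{\mathrm{d}}
\newcommand{\bdel}{\overline{\partial}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\grad}{grad}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[pro]{Remark}

\title[Second order Einstein deformations: a direct proof]{Second order Einstein deformations of K\"ahler-Einstein metrics: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

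\begin{abstract}
We give a short proof of Nagy's theorem on Einstein deformations of a compact negative K\"ahler-Einstein metric. The theorem expresses the second Taylor coefficient, in a suitable gauge, through the square and the Kodaira-Spencer bracket of the first. We write the Einstein equation with fixed volume form and evaluate its quadratic term pointwise in a unitary frame. Apart from this calculation only classical linear theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $(M^{2m},g,J)$ be a compact K\"ahler manifold with $\ric^g=Eg$ and $E<0$. By an \emph{Einstein deformation} of $g$ we mean, as in \cite{N1}, a smooth curve of metrics $g_t$ with $g_0=g$ and $\ric^{g_t}=Eg_t$, all having the volume form of $g$. These metrics are not assumed to be K\"ahler. We write
\[
g^{-1}g_t=\id+th_1+\tfrac{t^2}{2}h_2+O(t^3).
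\]
Curves in the group $\mathbf{G}$ of volume preserving diffeomorphisms, starting at the identity, act on Einstein deformations by pull-back.

Koiso \cite{Koiso} showed that, modulo this action, $h_1$ is a harmonic infinitesimal deformation of $J$. Nagy and Semmelmann \cite{NS} proved that the Einstein equation to second order puts no further condition on $h_1$. Nagy \cite{N1} then solved that equation for $h_2$. His solution is an ingredient of the third order theory in \cite{N2}, which Krishna \cite{Kr} has applied to obtain non-integrable infinitesimal Einstein deformations on a threefold. The purpose of this note is to obtain the solution by an elementary argument.

\subsection{Main results}
For a symmetric endomorphism $u$, let $u^{\pm}=\frac12(u\mp JuJ)$ be its parts commuting and anti-commuting with $J$. The corresponding bundles are $\Sym^{2,\pm}TM$. Sections of $\Sym^{2,-}TM$ are trace free, and the divergence free ones form the space $\TT^-(M,g)$. The divergence $\delta$, the Einstein operator $\Delta_E$ and the space $\mathscr{E}(M,g)$ of infinitesimal Einstein deformations are recalled in section \ref{prel}, and the Kodaira-Spencer bracket $[\cdot,\cdot]^c$ in section \ref{frames}.

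Call an Einstein deformation \emph{normalised} if the $1$-forms $\delta h_1$ and $\delta(h_2-h_1^2)$ are exact. The gauge of \cite[Theorem 1.2]{N1} has this property, so the following statement contains \cite[Theorem 1.6]{N1}.

\begin{teo}[Nagy]\label{main}
Let $(M^{2m},g,J)$ be compact and K\"ahler-Einstein with $E<0$. Any Einstein deformation $g_t$ of $g$ becomes normalised after pull-back by a curve $f_t\in\mathbf{G}$ with $f_0=\id$. For every normalised Einstein deformation we have
\begin{equation}\label{gauge}
h_1\in\mathscr{E}(M,g),\qquad \tr(h_2-h_1^2)=0,\qquad \delta(h_2-h_1^2)=-\tfrac14\di\tr(h_1^2),
\end{equation}
and moreover
\begin{itemize}
\item[(i)] $h_2^+=h_1^2$;
\item[(ii)] $h_2^-=\mathbf{h}_2-\frac12\Lie_{J\grad\mathbf{f}}J$, where $\mathbf{h}_2\in\TT^-(M,g)$ and $\mathbf{f}\in C^\infty M$ solve
\[
\Delta_E\mathbf{h}_2=-2\delta[h_1,h_1]^c,\qquad (\Delta-2E)\mathbf{f}=-\tfrac12\tr(h_1^2).
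\]
\end{itemize}
In particular $h_2-h_1^2$ is a section of $\Sym^{2,-}TM$ and $\bdel(h_2-h_1^2)=\bdel\mathbf{h}_2$.
\end{teo}

\subsection{Key arguments and outline of the proof}
The proof in \cite{N1} starts from the second variation formula of \cite{NS}. That formula involves an operator $\mathbf{v}$ defined by $L^2$-duality from the Fr\"olicher-Nijenhuis bracket. The trace of $\mathbf{v}(h_1,h_1)$ and its two type components are then found by pairing with test tensors. This requires the type decomposition of the bracket, several Weitzenb\"ock formulas and a chain of integral identities.

We need none of these steps. When the volume form is fixed, the formula for the change of the Ricci tensor has only two terms. Expanding them (section \ref{volume}) gives
\[
(\Delta_E-2\delta^\star\delta)(h_2-h_1^2)+Q(h_1)=0,
\]
where $Q(h)$ is an explicit local expression built mostly from $\di_\nabla h$. For $h\in\mathscr{E}(M,g)$ the tensor $\di_\nabla h$ has, up to symmetry and conjugation, a single non-zero component in a unitary frame. Substituting it (section \ref{structure}) yields
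\begin{equation}\label{key}
Q(h)=2\delta[h,h]^c-\tfrac12\big(\nabla\di\tr(h^2)\big)^+.
\end{equation}
This pointwise identity takes the place of \cite[Propositions 3.5 and 4.20]{N1} and of the results leading to them. The theorem follows by taking a trace and subtracting a Hessian (section \ref{proof}). We do not need to know beforehand that $\delta[h,h]^c$ is symmetric or divergence free.

The gauge condition and the concluding linear argument are those of \cite{N1}, somewhat shortened. Expanding curvature with fixed volume form and in terms of $\log(g^{-1}g_t)$ is customary in unimodular gravity, see e.g.\ \cite{Ben}, and a divergence form of the Einstein equation also underlies \cite{N2}. Direct complex calculations were used by Hall \cite{Hall} to evaluate Koiso's obstruction on $\mathbb{CP}^{2n}\times\mathbb{CP}^1$. For deformations which come from actual deformations of $J$, related expansions are due to Sun \cite{Sun}. No result of these papers, or of \cite{NS}, is used below.

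\section{Preliminaries}\label{prel}
All operators refer to $g$, which we use to identify vectors with $1$-forms and endomorphisms with bilinear forms. The indices $i,j,l,p$ refer to a real orthonormal frame, and repeated indices are summed. Symbols such as $\nabla_i\nabla_ju_{lp}$ denote components of covariant derivatives, and $\la u,v\ra=u_{lp}v_{lp}$.

The divergence is $(\delta T)_{j\dots}=-\nabla_iT_{ij\dots}$, and $\Delta$ is the Hodge Laplacian. For a $1$-form $\xi$ we let $\delta^\star\xi=\frac12\Lie_\xi g$ be the symmetric part of $\nabla\xi$, so that $\tr\delta^\star\xi=-\di^\star\xi$ and $\delta^\star\di f=\nabla\di f$. On symmetric tensors $\Delta_E=\nabla^\star\nabla-2\mathring{R}$, where $\mathring{R}$ is the usual curvature action, with $\mathring{R}g=\ric^g$. The trace free and divergence free elements of $\ker\Delta_E$ form the space $\mathscr{E}(M,g)$.

For symmetric $u$ put
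\[
\Gamma(u)_{ijl}=\nabla_iu_{jl}+\nabla_ju_{il}-\nabla_lu_{ij},\qquad Lu=\Delta_Eu-2\delta^\star\delta u.
\]
We use the following classical identities, valid on every Einstein manifold \cite{Besse,Lich}:
\begin{align}
(Lu)_{ij}&=\nabla_l\Gamma(u)_{ijl}-2Eu_{ij},\label{lin}\\
2\delta\delta^\star\xi&=(\Delta-2E)\xi+\di\di^\star\xi,\label{bochner}\\
\Delta_E\delta^\star\xi&=\delta^\star(\Delta-2E)\xi.\label{commute}
\end{align}
Taking the trace in \eqref{lin} shows that
\begin{equation}\label{trL}
\tr Lu=2\di^\star\delta u\qquad\text{if }\tr u=0.
\end{equation}
As $E<0$, the operator $\Delta-2E$ is invertible on forms of every degree.

We also use Koiso's description of $\Delta_E$ on a K\"ahler-Einstein manifold, see \cite{Koiso} or \cite[Chapter 12]{Besse}. The operator $\Delta_E$ commutes with $u\mapsto u^\pm$. On $\Sym^{2,+}TM$ it corresponds to $\Delta-2E$ on $(1,1)$-forms. On $\Sym^{2,-}TM$ it corresponds to a positive multiple of the Dolbeault Laplacian on $T^{1,0}M$-valued $(0,1)$-forms. For compact $M$ and $E<0$ this gives
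\begin{equation}\label{koiso}
\ker\Delta_E=\mathscr{E}(M,g)=\{h:\ h^+=0,\ \bdel h=0,\ \delta h=0\}.
\end{equation}
Here $\bdel h$ is the part of type $(2,0)+(0,2)$ of the $TM$-valued $2$-form $\di_\nabla h(X,Y)=(\nabla_Xh)Y-(\nabla_Yh)X$.

\section{The Einstein equation and its normalisation to second order}

\subsection{Role of the volume form}\label{volume}
Given a symmetric tensor $h$, define
\begin{align}
D_{ijl}&=\nabla_ih_{jl}-\nabla_jh_{il},\notag\\
B_{ijl}&=h_{ip}D_{jlp}+h_{jp}D_{ilp}+h_{lp}(D_{pij}+D_{pji}),\label{defB}\\
Q(h)_{ij}&=\nabla_lB_{ijl}+D_{lpi}D_{lpj}-\la\nabla_ih,\nabla_jh\ra-2E(h^2)_{ij}.\label{defQ}
\end{align}

\begin{pro}\label{expansion}
Let $g_t$ be a curve of metrics with the volume form of $g$, and write $g^{-1}g_t=\id+th+\frac{t^2}{2}(k+h^2)+O(t^3)$. Then $\tr h=\tr k=0$ and
\[
2(\ric^{g_t}-Eg_t)=t\,Lh+\tfrac{t^2}{2}\big(Lk+Q(h)\big)+O(t^3).
\]
\end{pro}

\begin{proof}
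Let $G=g^{-1}g_t$. The first claim follows from $\log G=th+\frac{t^2}{2}k+O(t^3)$ and $\tr\log G=\log\det G=0$.

The difference $\nabla^{g_t}-\nabla$ has components $C_{ijl}=\frac12(G^{-1})_{lp}\Gamma(G)_{ijp}$. Its trace $C_{ill}=\frac12\nabla_i\log\det G$ vanishes. Hence the last two terms drop out of the standard formula
\begin{equation}\label{ricci}
\ric^{g_t}_{ij}-\ric^g_{ij}=\nabla_lC_{ijl}-C_{ilp}C_{jpl}-\nabla_iC_{jll}+C_{ijp}C_{pll}.
\end{equation}
By the Leibniz rule,
\[
\Gamma(h^2)_{ijl}=h_{ip}D_{jlp}+h_{jp}D_{ilp}+h_{lp}(\nabla_ih_{jp}+\nabla_jh_{ip}),
\]
so that $\Gamma(h^2)_{ijl}-2h_{lp}\Gamma(h)_{ijp}=B_{ijl}$. Since $G^{-1}=\id-th+O(t^2)$, this means
\[
2C=t\,\Gamma(h)+\tfrac{t^2}{2}\big(\Gamma(k)+B\big)+O(t^3).
\]
In $\Gamma(h)_{ilp}=\nabla_ih_{lp}+D_{lpi}$ the first summand is symmetric in $l,p$ and the second is skew. Therefore
\[
\Gamma(h)_{ilp}\Gamma(h)_{jpl}=\la\nabla_ih,\nabla_jh\ra-D_{lpi}D_{lpj}.
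\]
Insert the last two displays in \eqref{ricci}, subtract $E(g_t-g)$ and use \eqref{lin}.
\end{proof}

\subsection{Choice of gauge}

\begin{lema}\label{normalise}
For every Einstein deformation $g_t$ there is a curve $f_t\in\mathbf{G}$ with $f_0=\id$ such that $f_t^\star g_t$ is normalised.
\end{lema}

\begin{proof}
Let $u$ be a symmetric tensor. Write $\delta u=\di\phi+\eta$ with $\di^\star\eta=0$, and put $\xi=-(\Delta-2E)^{-1}\eta$. Then $\di^\star\xi=0$, so the flow $\varphi_s$ of $\xi$ lies in $\mathbf{G}$. By \eqref{bochner}, $\delta(u+2\delta^\star\xi)=\di\phi$ is exact.

First take $u=h_1$ and pull back by $\varphi_t$, which adds $2\delta^\star\xi$ to $h_1$. For the resulting deformation take $u=h_2-h_1^2$, with its own $\xi$ and $\varphi_s$, and pull back by $\varphi_{t^2/2}$. This leaves $h_1$ unchanged and adds $2\delta^\star\xi$ to $h_2$.
\end{proof}

\section{Negative K\"ahler-Einstein metrics}

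\subsection{Unitary frames and the Kodaira-Spencer bracket}\label{frames}
Extend all tensors complex linearly. The indices $a,b,c,d,e$ refer to a unitary frame of $T^{1,0}M$, and barred indices to the conjugate frame. A real contraction $S_lT_l$ thus becomes $S_cT_{\bar c}+S_{\bar c}T_c$. Since $g$ is K\"ahler, two covariant derivatives of the same type commute. For opposite types we have
\begin{equation}\label{curv}
[\nabla_a,\nabla_{\bar b}]\xi_c=-R_{a\bar bc\bar e}\,\xi_e,
\end{equation}
where $R_{a\bar bc\bar e}=R_{c\bar ba\bar e}=\overline{R_{b\bar ae\bar c}}$ and $R_{a\bar ac\bar e}=Eg_{c\bar e}$.

A section $h$ of $\Sym^{2,-}TM$ has $h_{a\bar b}=0$, and so do its covariant derivatives. The components of $\bdel h$ are $\nabla_ah_{bc}-\nabla_bh_{ac}$ and their conjugates.

We normalise the Kodaira-Spencer bracket as in \cite[Definition 4.7]{N1}. Thus $[h,h]^c$ is the part of the Fr\"olicher-Nijenhuis bracket
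\[
(X,Y)\mapsto(\nabla_{hY}h)X-(\nabla_{hX}h)Y+h\,\di_\nabla h(X,Y)
\]
which is $J$-antilinear in both arguments. For $X,Y\in T^{1,0}M$ the first two terms lie in $T^{0,1}M$ and the third lies in $T^{1,0}M$. So, up to conjugation, the only components of $[h,h]^c$ and of its divergence are
\begin{equation}\label{KS}
K_{cab}=h_{ad}\nabla_{\bar d}h_{cb}-h_{cd}\nabla_{\bar d}h_{ab},\qquad (\delta[h,h]^c)_{ab}=-\nabla_{\bar c}K_{cab}.
\end{equation}

We also record the standard properties of the anti-invariant Hessian.

\begin{lema}\label{hessian}
For $f\in C^\infty M$ the tensor $u=(\nabla\di f)^-$ equals $-\frac12\Lie_{J\grad f}J$ and satisfies
\[
\bdel u=0,\qquad \delta u=\tfrac12\di(\Delta-2E)f,\qquad \Delta_Eu=\big(\nabla\di(\Delta-2E)f\big)^-.
\]
\end{lema}

\begin{proof}
As $J$ is parallel, $\Lie_YJ=J\circ\nabla Y-\nabla Y\circ J$. For $Y=J\grad f$ this is $-\nabla\di f-J(\nabla\di f)J=-2u$. Next, $\nabla_au_{bc}=\nabla_a\nabla_b\nabla_cf$ is symmetric in $a,b$, so $\bdel u=0$. By \eqref{curv},
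\[
(\delta u)_a=-\nabla_{\bar c}\nabla_a\nabla_cf=-\nabla_a\nabla_{\bar c}\nabla_cf-E\nabla_af=\tfrac12\nabla_a(\Delta-2E)f.
\]
The last claim is the anti-invariant part of \eqref{commute} for $\xi=\di f$.
\end{proof}

\subsection{Structure of the quadratic term}\label{structure}

\begin{pro}\label{quadratic}
Identity \eqref{key} holds for every section $h$ of $\Sym^{2,-}TM$ with $\bdel h=0$ and $\delta h=0$.
\end{pro}

\begin{proof}
The hypotheses, which we also use in conjugate form, read
\begin{equation}\label{harmonic}
\nabla_ah_{bc}=\nabla_bh_{ac},\qquad\nabla_{\bar c}h_{ca}=0.
\end{equation}
Since derivatives of the same type commute, they imply
\begin{equation}\label{divfree}
\nabla_{\bar c}\nabla_{\bar d}h_{ca}=0.
\end{equation}
They also show that the only non-zero components of $D$ are
\[
D_{\bar abc}=-D_{b\bar ac}=\nabla_{\bar a}h_{bc}
\]
and their conjugates. Both sides of \eqref{key} are real, so it suffices to compare the components $ab$ and $a\bar b$.

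\smallskip
\noindent(i) \emph{The component $ab$.} Substituting $D$ in \eqref{defB} and \eqref{defQ} gives
\begin{gather*}
B_{abc}=2h_{cd}\nabla_{\bar d}h_{ab},\qquad
B_{ab\bar c}=h_{ad}\nabla_bh_{\bar c\bar d}+h_{bd}\nabla_ah_{\bar c\bar d},\\
D_{lpa}D_{lpb}=-2(\nabla_{\bar c}h_{ad})(\nabla_{\bar d}h_{cb}).
\end{gather*}
By \eqref{harmonic} and \eqref{divfree},
\[
\nabla_cB_{ab\bar c}=(\nabla_ah_{cd})(\nabla_bh_{\bar c\bar d})+(\nabla_bh_{cd})(\nabla_ah_{\bar c\bar d})=\la\nabla_ah,\nabla_bh\ra.
\]
This cancels the third term of \eqref{defQ}, and $(h^2)_{ab}=0$. Using \eqref{divfree} once more and then \eqref{KS}, we are left with
\begin{align*}
Q(h)_{ab}&=\nabla_{\bar c}B_{abc}+D_{lpa}D_{lpb}\\
&=2\nabla_{\bar c}\big(h_{cd}\nabla_{\bar d}h_{ab}-h_{ad}\nabla_{\bar d}h_{cb}\big)=2(\delta[h,h]^c)_{ab}.
\end{align*}

\smallskip
\noindent(ii) \emph{The component $a\bar b$.} This time the substitution gives
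\[
B_{a\bar b\bar c}=-h_{\bar b\bar d}\nabla_{\bar c}h_{ad}-h_{\bar c\bar d}\nabla_{\bar b}h_{ad},\qquad
D_{lpa}D_{lp\bar b}=2(\nabla_{\bar c}h_{ad})(\nabla_ch_{\bar b\bar d}).
\]
As $\nabla_ch_{\bar c\bar d}=0$ and $(h^2)_{a\bar b}=h_{ad}h_{\bar b\bar d}$, we obtain
\begin{equation}\label{defS}
\begin{split}
S_{a\bar b}&:=-\nabla_cB_{a\bar b\bar c}-\tfrac12D_{lpa}D_{lp\bar b}+E(h^2)_{a\bar b}\\
&\phantom{:}=h_{\bar b\bar d}(\nabla_c\nabla_{\bar c}+E)h_{ad}+h_{\bar c\bar d}\nabla_c\nabla_{\bar b}h_{ad}.
\end{split}
\end{equation}
The tensor $B$ is real and symmetric in its first two indices, so $\nabla_{\bar c}B_{a\bar bc}=\overline{\nabla_cB_{b\bar a\bar c}}$. Hence \eqref{defQ} reads
\begin{equation}\label{QS}
-Q(h)_{a\bar b}=S_{a\bar b}+\overline{S_{b\bar a}}+\la\nabla_ah,\nabla_{\bar b}h\ra.
\end{equation}

To evaluate $S$, start from the Ricci identity
\begin{equation}\label{R1}
[\nabla_a,\nabla_{\bar b}]h_{cd}=-R_{a\bar bc\bar e}h_{ed}-R_{a\bar bd\bar e}h_{ce}.
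\end{equation}
Both $\nabla_{\bar b}\nabla_ah_{cd}$ and $R_{a\bar bc\bar e}$ are symmetric in $a,c$. Skew-symmetrising in these indices therefore leaves
\begin{equation}\label{R2}
\nabla_c\nabla_{\bar b}h_{ad}=\nabla_a\nabla_{\bar b}h_{cd}+R_{a\bar bd\bar e}h_{ce}-R_{c\bar bd\bar e}h_{ae}.
\end{equation}
Each of the two summands of \eqref{defS} comes from a contraction of \eqref{R2}. Put
\[
\rho_{ad}=R_{a\bar cd\bar e}h_{ce},\qquad N_{a\bar b}=\tfrac12(\nabla_a\nabla_{\bar b}+\nabla_{\bar b}\nabla_a).
\]
Contracting $c$ with $\bar b$ in \eqref{R2} and using \eqref{harmonic} gives
\[
(\nabla_c\nabla_{\bar c}+E)h_{ad}=\rho_{ad}.
\]
By \eqref{R1} we have $h_{\bar c\bar d}R_{a\bar bd\bar e}h_{ce}=-\frac12h_{\bar c\bar d}[\nabla_a,\nabla_{\bar b}]h_{cd}$, so contracting \eqref{R2} with $h_{\bar c\bar d}$ gives
\[
h_{\bar c\bar d}\nabla_c\nabla_{\bar b}h_{ad}=h_{\bar c\bar d}N_{a\bar b}h_{cd}-h_{ae}\overline{\rho_{be}}.
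\]
Consequently
\[
S_{a\bar b}=h_{\bar c\bar d}N_{a\bar b}h_{cd}+\big(\rho_{ad}\overline{h_{bd}}-h_{ad}\overline{\rho_{bd}}\big).
\]
The term in parentheses is skew-Hermitian in $a,b$, so the curvature disappears from \eqref{QS}. By the Leibniz rule,
\[
-Q(h)_{a\bar b}=\la h,N_{a\bar b}h\ra+\la\nabla_ah,\nabla_{\bar b}h\ra=\tfrac12N_{a\bar b}\la h,h\ra=\tfrac12\nabla_a\nabla_{\bar b}\tr(h^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
The existence of the gauge is Lemma \ref{normalise}. Let $g_t$ be any normalised Einstein deformation, and put
\[
h=h_1,\qquad k=h_2-h_1^2,\qquad q=\tr(h^2).
\]
By Proposition \ref{expansion} the tensors $h$ and $k$ are trace free, $Lh=0$ and $Lk=-Q(h)$.

By \eqref{trL} the exact form $\delta h$ is co-closed, hence zero. So $\Delta_Eh=Lh=0$ and $h\in\mathscr{E}(M,g)$. In view of \eqref{koiso}, Proposition \ref{quadratic} applies and gives
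\begin{equation}\label{second}
\Delta_Ek-2\delta^\star\delta k=-2\delta[h,h]^c+\tfrac12(\nabla\di q)^+.
\end{equation}
The tensor $\delta[h,h]^c$ anti-commutes with $J$, so it is trace free. By \eqref{trL}, the trace of \eqref{second} is therefore $2\di^\star\delta k=-\frac12\Delta q$. Thus the exact form $\delta k+\frac14\di q$ is co-closed, hence zero. This proves \eqref{gauge} and turns \eqref{second} into
\[
\Delta_Ek=-2\delta[h,h]^c-\tfrac12(\nabla\di q)^-.
\]
The right hand side anti-commutes with $J$. So $\Delta_Ek^+=0$, and $k^+=0$ by \eqref{koiso}. Since $h^2$ commutes with $J$, this proves (i) and shows that $k=h_2^-$.

Finally, set
\[
\mathbf{f}=-\tfrac12(\Delta-2E)^{-1}q,\qquad\mathbf{h}_2=k-(\nabla\di\mathbf{f})^-.
\]
Lemma \ref{hessian} gives $h_2^-=\mathbf{h}_2-\frac12\Lie_{J\grad\mathbf{f}}J$ and $\bdel\mathbf{h}_2=\bdel k$, as well as
\[
\delta\mathbf{h}_2=\delta k+\tfrac14\di q=0,\qquad
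\Delta_E\mathbf{h}_2=\Delta_Ek+\tfrac12(\nabla\di q)^-=-2\delta[h,h]^c.
\]
This proves (ii) and the last assertion of the theorem.\qed

\begin{rema}
The absence of second order obstructions \cite[Theorem 5.3]{NS} follows as well. Let $h\in\mathscr{E}(M,g)$ be arbitrary. The tensor $\delta[h,h]^c=\frac12Q(h)^-$ is symmetric. It is divergence free, because $K_{cab}$ is skew in $c,a$ and hence $\nabla_{\bar a}\nabla_{\bar c}K_{cab}=0$. It is orthogonal to every $u\in\ker\Delta_E$, because $\la\delta[h,h]^c,u\ra_{L^2}=\la[h,h]^c,\bdel u\ra_{L^2}=0$.

So $\Delta_E\mathbf{h}_2=-2\delta[h,h]^c$ has an anti-invariant solution $\mathbf{h}_2$, and $\delta\mathbf{h}_2=0$ by the adjoint of \eqref{commute}. With $\mathbf{f}$ as above, Lemma \ref{hessian} shows that $k=\mathbf{h}_2+(\nabla\di\mathbf{f})^-$ solves \eqref{second}. By Proposition \ref{expansion}, the metrics defined by $g^{-1}g_t=\exp(th+\frac{t^2}{2}k)$ satisfy $\ric^{g_t}=Eg_t+O(t^3)$.
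\end{rema}

\end{document}
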